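\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wr}{Wr}

\title{\bfseries On the spatial Fourier spectrum of breathers\\ and rogue waves of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We obtain the exact spatial Fourier spectrum of every multi-breather of the focusing nonlinear Schr\"odinger equation on a constant background. The order and the eigenvalues are arbitrary, and eigenvalues may coincide. The spectrum is a convergent sum over complex poles, and we give more explicit forms for the moving breather and for the fundamental rogue waves at the instant of focusing. We then prove that the latter spectra are not triangular when the order $N$ is large. Throughout the band $N^{-1/3}\ll|k|\ll N$ they equal $\pi/2+2\sqrt{\ln2}\,\sin\Theta_N(k)+o(1)$, with an elementary phase $\Theta_N$. In particular, they vanish at no fewer than $N-O(N^{2/3})$ positive wavenumbers.
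\end{abstract}

\section{Introduction}

Breathers of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iq_t+q_{xx}+2|q|^2q=0,\qquad (x,t)\in\mathbb R^2, \label{nls}
\end{equation}
are the standard models of rogue waves on the plane wave $q_0=e^{2it}$. Their Fourier spectra are of practical interest because, especially in optics, a spectrum is easier to record than a profile. The simplest examples are the Kuznetsov--Ma (KM), Peregrine and Akhmediev breathers~\cite{kuz,ma,per,ak}. The full family also contains the moving Tajiri--Watanabe breather~\cite{tw}, nonlinear superpositions of any number of breathers, and rational rogue waves of every order~\cite{aas}.

Karjanto~\cite{kar} derived the spectra of the KM, Peregrine and Akhmediev breathers by contour integration; the last of these also appears in~\cite{aa}. Akhmediev et al.~\cite{early} studied the Peregrine soliton and higher-order rational solutions and described their spectra as triangular on a logarithmic scale. Recent work has carried the residue method to breathers and rogue waves of coupled and nonlocal equations~\cite{cheng1,cheng2}. These calculations treat particular solutions of low order. Rogue waves of large order have been analyzed in the spatio-temporal domain, both near the peak~\cite{blm} and far from it~\cite{far}, and the scattering spectrum of the limiting wave was characterized in~\cite{laurens}.

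This article extends~\cite{kar} from three solutions to the whole family (Theorems~\ref{Tgen}--\ref{Tfund}) and determines the shape of the spectrum at large order (Theorem~\ref{Tmain}). To our knowledge, neither a formula valid for all multi-breathers nor an asymptotic law for the physical spectrum at large order was available.

We first fix the terminology. Equation~\eqref{nls} is the compatibility condition for
\begin{equation}
\psi_x=\begin{pmatrix}-i\lambda&q\\-\bar q&i\lambda\end{pmatrix}\psi,\qquad
\psi_t=2\lambda\psi_x+i\begin{pmatrix}|q|^2&q_x\\ \bar q_x&-|q|^2\end{pmatrix}\psi. \label{lax}
\end{equation}
Let $\psi=(f,g)^{\mathsf T}\ne0$ solve~\eqref{lax} at $\lambda=\lambda_j$, where $\im\lambda_j>0$. The Darboux transformation~\cite{ms}
\begin{equation}
q\mapsto q+4\im\lambda_j\,\frac{f\bar g}{|\psi|^2},\qquad
G_j=(\lambda-\bar\lambda_j)I-(\lambda_j-\bar\lambda_j)\frac{\psi\psi^*}{|\psi|^2} \label{dt}
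\end{equation}
gives a new solution of~\eqref{nls}, and $G_j$ maps solutions of the old system~\eqref{lax} to solutions of the new one.

\begin{definition}[Multi-breather]
An \emph{$N$-breather} is the result of applying~\eqref{dt} $N$ times to $q_0$, with arbitrary eigenvalues $\lambda_1,\dots,\lambda_N$ in the upper half-plane and an arbitrary $\psi\neq0$ at each step. Eigenvalues may be repeated.
\end{definition}

For $N=1$, the cases $\lambda_1\in i(0,1)$, $\lambda_1=i$, $\lambda_1\in i(1,\infty)$ and $\re\lambda_1\ne0$ give the Akhmediev, Peregrine, KM and Tajiri--Watanabe breathers, respectively.

\begin{definition}[Fundamental rogue wave]
The \emph{fundamental rogue wave} $q_N$ of order $N$~\cite{aas,blm} is the $N$-breather with $\lambda_j=i$ and $\psi(0,0)=(1,1)^{\mathsf T}$ at every step. By~\eqref{dt}, $|q_N|\le q_N(0,0)=2N+1$.
\end{definition}

\begin{definition}[Spatial Fourier spectrum]
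The spectrum of $q$ is $\widehat q(k,t)=\int_{-\infty}^\infty q(x,t)e^{-ikx}\,dx$. Since multi-breathers are bounded, this is a tempered distribution in $k$.
\end{definition}

Section~\ref{spec} treats, in turn, general multi-breathers, the moving breather, fundamental rogue waves and the limit of large order. Auxiliary notation is local to each subsection. Section~\ref{concl} contains closing remarks.

\section{Spatial Fourier spectrum}\label{spec}

\subsection{General multi-breather}

A general multi-breather has infinitely many complex poles and no period in any complex direction, so the contours used in~\cite{kar} are not available. The following two lemmas provide a substitute. The idea of describing solutions by spaces of functions comes from Wronskian and Grassmannian methods in soliton theory~\cite{ms,sw}.

Write $\partial=d/dx$, and let $E$ be the $4N$-dimensional kernel of
\[
P(\partial)=\prod_{j=1}^N(\partial^2+2i\lambda_j\partial+1)(\partial^2+2i\bar\lambda_j\partial+1).
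\]
Since $P(0)=1$, the operator $\partial$ is invertible on $E$.

\begin{lemma}\label{Lwr}
For each $N$-breather and each $t$ there is a $2N$-dimensional subspace $\mathcal V\subset E$, invariant under $\partial+\partial^{-1}$, such that for any basis $F_1,\dots,F_{2N}$ of $\mathcal V$,
\[
q=e^{2it}\,T_1/T,\qquad T=\Wr(F_1,\dots,F_{2N}),\qquad T_1=\Wr(F_1',\dots,F_{2N}').
\]
On the real axis $T\neq0$, and $|T'/T|$ is bounded in terms of the eigenvalues alone.
\end{lemma}

\begin{proof}
Fix $t$. A constant diagonal change of $\psi$ removes the factor $e^{2it}$, so we may take $q_0=1$. Put $G(x,\lambda)=G_N\cdots G_1=\lambda^NI+\lambda^{N-1}G^{(1)}+\cdots$. By~\eqref{dt}, $q=1+2iG^{(1)}_{12}$ and $\det G=\prod_j(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$. After the substitution $\lambda=\frac i2(\zeta+\zeta^{-1})$,
\[
\mathcal L(x,\zeta)=(-2i\zeta)^N\left(G_{11}-\zeta^{-1}G_{12}\right)=\zeta^{2N}+\dots+q(x)
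\]
is a polynomial in $\zeta$. Its coefficients are bounded in terms of the eigenvalues, because $\psi\psi^*/|\psi|^2$ is an orthogonal projection. We identify the kernel of $\mathcal L(x,\partial)$.

For $v\in\mathbb C[\lambda]^2$, let $\psi$ solve the $x$-equation of~\eqref{lax} with potential $1$ and $\psi(0,\lambda)=G(0,\lambda)^{-1}v(\lambda)$. Then $G\psi$ solves the transformed equation with initial value $v$, so it is entire in $\lambda$. The function $\phi=e^{-i\lambda x}\psi_2$ satisfies $\phi'=-e^{-i\lambda x}\psi_1$ and $\phi''+2i\lambda\phi'+\phi=0$. On solutions of the last equation, $\partial^{-1}=-\partial-2i\lambda$, that is, $\frac i2(\partial+\partial^{-1})=\lambda$. Define
\[
F_v(x)=\oint\partial^{1-N}\phi\;d\lambda,
\]
where the contour encloses all $\lambda_j$ and $\bar\lambda_j$. The function
\[
\mathcal L(x,\partial)\,\partial^{1-N}\phi=-(-2i)^Ne^{-i\lambda x}(G\psi)_1
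\]
is entire in $\lambda$, so $\mathcal LF_v=0$. Also $F_v\in E$, since $P(\partial)$ acts on the integrand as $(-2i\partial)^{2N}\det G$ and removes its poles. Moreover, $F_{\lambda v}=\frac i2(\partial+\partial^{-1})F_v$.

Suppose $F_v=0$. Applying powers of $\partial$ and of $\partial+\partial^{-1}$ and setting $x=0$ gives $\oint\lambda^mG(0,\lambda)^{-1}v\,d\lambda=0$ for all $m\geq0$. Hence $G(0,\lambda)^{-1}v$ is a polynomial. The converse is clear. Thus $\mathcal V=\{F_v\}$ is isomorphic to $\mathbb C[\lambda]^2/G(0,\lambda)\mathbb C[\lambda]^2$, whose dimension is $\deg\det G=2N$. So $\mathcal V=\ker\mathcal L$. Cramer's rule gives $q=T_1/T$, and Abel's formula gives the last assertion.
\end{proof}

\begin{lemma}\label{Lcl}
There are $r,K>0$, depending only on the eigenvalues, with the following properties. Call a connected component of the union of the open discs of radius $r$ about the zeros of $T$ a \emph{cluster}. Each cluster lies in $|\im z|\ge r$, has diameter at most $1$ and has perimeter at most $2$. At most $K(1+R^2)$ clusters meet the disc $|z|\le R$. Outside the clusters, $|q(z,t)|\le K$ in the whole complex plane.
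\end{lemma}

\begin{proof}
Fix an inner product on $E$. The orthonormal $2N$-frames in $E$ form a compact set, and the Wronskian of each frame is an entire function that is not identically zero. By Hurwitz's theorem, these Wronskians have at most $M$ zeros in $|z|\le1$, for some fixed $M\geq1$. The space $E$ is invariant under complex translations. Hence, for every $z_0\in\mathbb C$, the function $T(z_0+\cdot)$ is a constant multiple of the Wronskian of such a frame, namely an orthonormal basis of the translate of $\mathcal V$. So $T$ has at most $M$ zeros in every unit disc.

By compactness, the Wronskians of frames have maximum modulus on $[0,1]$ bounded below, and derivatives on $|z|\le1$ bounded above. For real $z_0$, the bound on $T'/T$ then bounds the modulus at $0$ from below. Thus $T$ has no zeros in a strip $|\im z|<d_0$ that depends only on the eigenvalues. Take $r=\min\{d_0/2,1/(4M)\}$. A cluster contains at most $M$ zeros, since otherwise $M+1$ of them would lie in one unit disc. The geometric assertions follow.

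Finally, the frames whose Wronskian has no zero in $|z|<r$ form a closed set, again by Hurwitz's theorem. On this compact set $\Wr(F')(0)/\Wr(F)(0)$ is continuous, and hence bounded. Translation by a point $z_0$ outside the clusters gives the bound on $q(z_0,t)$.
\end{proof}

\begin{theorem}\label{Tgen}
Let $q$ be any $N$-breather and $t\in\mathbb R$. Consider the series
\begin{equation}
S(k,t)=-2\pi i\,\operatorname{sgn}(k)\,e^{2it}\sum_{T(z)=0,\ k\im z<0}\operatorname{res}\left(\frac{T_1}{T}\,e^{-ik\,\cdot},z\right), \label{series}
\end{equation}
in which the terms belonging to one cluster are added first.
\begin{enumerate}
\item[(a)] The series converges to $\widehat q(k,t)$ in the sense of distributions on $k\ne0$.
\item[(b)] Suppose that no $\lambda_j$ lies in $i(0,1)$. Then the series converges absolutely and uniformly on $|k|\ge k_0$ for each $k_0>0$. The limits $q_\pm=q(\pm\infty,t)$ exist, and
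\[
\widehat q(k,t)=\pi(q_++q_-)\,\delta(k)+\mathrm{p.v.}\,S(k,t).
\]
Moreover, $\limsup_{k\to\pm\infty}|k|^{-1}\ln|S(k,t)|=-d_\pm(t)$, where $d_\pm(t)\ge r$ is the distance from the real axis to the poles of $q$ in $\mp\im z>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat $k>0$; the other case is symmetric.

(a) Let $\varphi\in C_c^\infty(0,\infty)$ and $\widehat\varphi(z)=\int\varphi(k)e^{-ikz}dk$. Then $\widehat\varphi=O((1+|z|)^{-4})$ for $\im z\le0$. Apply the residue theorem to $q\widehat\varphi$ on the union of the lower half-disc of radius $R$ and the clusters that meet it. By Lemma~\ref{Lcl}, the non-real part of the boundary has length $O(R^2)$, and on it $|z|\geq R$ and $|q|\le K$. Its contribution tends to zero. So $\int_{\mathbb R}q\widehat\varphi\,dx$ equals $-2\pi i$ times the sum of the residues. This sum converges absolutely over clusters, by the same bounds.

(b) Decompose $\mathcal V$ into generalized eigenspaces $\mathcal V_\lambda$ of $\frac i2(\partial+\partial^{-1})$. If $\lambda=\pm i$, the elements of $\mathcal V_\lambda$ are polynomials times $e^{\pm x}$. Otherwise they have the form $pe^{\zeta x}+\tilde pe^{x/\zeta}$ with polynomials $p,\tilde p$. Here we may assume $\re\zeta>\re\zeta^{-1}$, because equality holds only for $\lambda\in\mathbb R\cup i[-1,1]$. Choose a basis of $\mathcal V_\lambda$ that extends a basis of its subspace $\{p=0\}$. The dominant terms, as $x\to+\infty$, of the resulting basis of $\mathcal V$ are linearly independent. By multilinearity,
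\[
T(z)=e^{\mu z}\Big(p_0(z)+\sum_l p_l(z)e^{-\mu_lz}\Big),\qquad \re\mu_l>0,
\]
with finitely many polynomials $p_l$ and $p_0\not\equiv0$. The function $T_1$ has an expansion of the same form with the same $\mu$. So $T$ has finitely many zeros in a sector about the positive axis, and there $q$ is a rational function plus an exponentially small term. As $q$ is bounded on $\mathbb R$, we get $q=q_++O(1/x)$. The same argument applies at $-\infty$.

Hence all but finitely many clusters lie in $|\im z|\ge\epsilon|z|$ for some $\epsilon>0$. A cluster at distance $h$ from $\mathbb R$ contributes at most $2Ke^{-kh}$, which proves the convergence. The function $q-\frac12(q_++q_-)-\frac12(q_+-q_-)\operatorname{sgn}x$ is square-integrable, and this gives the singular part at $k=0$.

Finally, the finitely many nearest poles $z$ contribute $e^{-d_+k}\sum_z P_z(k)e^{-ik\re z}$, with nonzero polynomials $P_z$ and distinct $\re z$. The last sum does not tend to zero, and the remaining terms are exponentially smaller.
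\end{proof}

When all $\lambda_j=i$, the function $T$ is a polynomial and~\eqref{series} is a finite sum. This covers rogue waves of every order and pattern. For the Akhmediev breather the poles form horizontal rows, and Poisson summation turns each row into a discrete spectrum. Thus (a) cannot be strengthened to pointwise convergence in general. It still determines the bounded function $q$ up to an additive constant.

\subsection{Tajiri--Watanabe breather}

The poles of the moving breather solve a transcendental equation, but its spectrum can be written without them. Let $\lambda_1=i\cosh\varphi$, where $\varphi=a+ib$, $a>0$ and $|b|<\pi/2$. This covers every eigenvalue outside $i(0,1]$. Apart from pure exponentials, which return a plane wave, the solutions of~\eqref{lax} for $q_0$ are multiples of
\[
\psi=\left(-e^{it}\cosh(\chi+\varphi/2),\ e^{-it}\cosh(\chi-\varphi/2)\right)^{\mathsf T},\qquad \chi=(x+2\lambda_1t)\sinh\varphi+\chi_0 .
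\]
Write $2\chi=X+iY$ with $X=\mu x+X_0(t)$ and $Y=\beta x+Y_0(t)$, so that $\mu=2\sinh a\cos b$ and $\beta=2\cosh a\sin b$. Then~\eqref{dt} gives
\begin{equation}
q_{TW}=-e^{2it}\,\frac{\cosh(X+2ib)+c\cosh(2a+iY)}{\cosh X+c\cos Y},\qquad c=\frac{\cos b}{\cosh a}\in(0,1). \label{tw}
\end{equation}

\begin{theorem}\label{Ttw}
Put $m=j+l$, $n=j-l$ and $\kappa_n=(k-n\beta)/\mu$. Then
\begin{align*}
e^{-2it}\,\widehat q_{TW}(k,t)=-2\pi\cos(2b)\,\delta(k)+\frac1{2\mu}\sum_{j,l\ge0}&\frac{(-c)^m}{j!\,l!}\left|\Gamma\Big(\frac{m+i\kappa_n}2\Big)\right|^2e^{i(\kappa_nX_0+nY_0)}\\
&\times\big[m(\cosh2a-\cos2b)+n\sinh2a-\kappa_n\sin2b\big].
\end{align*}
The term $j=l=0$ is a principal value. The remaining series converges absolutely, uniformly in $k$ and $t$.
\end{theorem}

\begin{proof}
Regard $X$, $Y$ and $c$ as independent variables. Then~\eqref{tw} reads
\[
e^{-2it}q_{TW}=-\cos2b-\big[(\cosh2a-\cos2b)\,c\partial_c-i\sinh2a\,\partial_Y+i\sin2b\,\partial_X\big]\ln(\cosh X+c\cos Y).
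\]
We have the expansion
\[
\ln(\cosh X+c\cos Y)=\ln\cosh X-\sum_{j+l\ge1}\frac{(m-1)!}{j!\,l!}\Big(-\frac c2\Big)^me^{inY}\sech^mX .
\]
For $m\geq1$, Euler's beta integral gives
\[
\int_{-\infty}^\infty e^{inY}\sech^mX\,e^{-ikx}dx=\frac{2^{m-1}}{\mu\,(m-1)!}\left|\Gamma\Big(\frac{m+i\kappa_n}2\Big)\right|^2e^{i(\kappa_nX_0+nY_0)} .
\]
On the transform of each term, $c\partial_c$, $\partial_Y$ and $\partial_X$ act as multiplication by $m$, $in$ and $i\kappa_n$. The term $\ln\cosh X$ produces $-i\sin2b\tanh X$, whose transform is $-\mathrm{p.v.}\,\pi\sin(2b)\,e^{i\kappa_0X_0}/(\mu\sinh(\pi\kappa_0/2))$. This is the term $j=l=0$, because $|\Gamma(i\kappa/2)|^2=2\pi/(\kappa\sinh(\pi\kappa/2))$. Since $\sech^m$ and its derivative have $L^1$ norms at most $\pi$, the terms with $j+l=m$ have total $L^1$ norm $O(c^m)$. This justifies termwise transformation and proves uniform convergence.
\end{proof}

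The spectrum is therefore a sum of continuous sidebands, the $n$th of which is a function of $k-n\beta$. For $b=0$ they merge into the KM spectrum.

\subsection{Fundamental rogue wave}

We now consider the instant of focusing and write $Q_j(x)=q_j(x,0)$. These profiles obey a rational recursion and an ordinary differential equation.

\begin{lemma}\label{Lrec}
Let $w_0=Z_0=1$ and, for real $x$,
\begin{equation}
w_j=\frac{Z_{j-1}+2ix}{(\bar Z_{j-1}-2ix)\,w_{j-1}},\qquad Z_j=w_j^2\bar Z_{j-1}+2w_j. \label{rec}
\end{equation}
Then $Q_j=Q_{j-1}+2\re w_j$ is real and even. The functions $w_j$, $Z_j$ and $Q_j$ are rational and tend to $(-1)^j$ at infinity. Furthermore,
\begin{equation}
Z_j'=2i(Q_jZ_j-1),\qquad \re Z_j=(xQ_j)',\qquad |Z_j+2ix|^2=(2j+1)^2+4x^2Q_j^2, \label{ode}
\end{equation}
and $\im Z_j+2x>0$ for $x>0$.
\end{lemma}

\begin{proof}
By induction, the eigenfunction used at step $j$ is real at $t=0$. Write its polar angle as $\pi/4-\theta_j/2$. Then~\eqref{lax} and~\eqref{dt} give
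\begin{equation}
Q_j=Q_{j-1}+2\cos\theta_j,\qquad \theta_j'=Q_j+Q_{j-1},\qquad\theta_j(0)=0. \label{chain}
\end{equation}
So $\theta_j$ is odd and $Q_j$ is even. We define $w_j=e^{i\theta_j}$, define $Z_j$ by the second formula in~\eqref{rec}, and prove the first formula at the end. Note that $Z_j(0)=2j+1$.

Equations~\eqref{ode} hold for $j=0$. Assume them for $Z=Z_{j-1}$, and write $\theta=\theta_j$ and $w=w_j$. Then $(w^2\bar Z)'=2iQ_jw^2\bar Z+2iw^2$ and $w'=2iQ_jw-i(w^2+1)$, which give the first equation for $Z_j$. Next,
\[
\big(\im(Z/w)\big)'=-2\cos\theta\,\big(\re(Z/w)+1\big),\qquad
(x\theta')'=2\re Z+2\cos\theta-2x\theta'\sin\theta .
\]
Hence $D=\im(Z/w)+x\theta'$ satisfies $D'=-2D\sin\theta$ and $D(0)=0$. So $D=0$, and
\begin{equation}
\im(Z_j/w_j)=-\im(Z_{j-1}/w_j)=x\theta_j'. \label{string}
\end{equation}
It follows that $Z_j-Z_{j-1}=2w(1+ix\theta')=(2xw)'$, whose real part gives the second equation. The function $H_j=Z_j+2ix$ satisfies $H_j'=2iQ_jH_j+4xQ_j$. This yields the third equation, and also $(\im H_j-xQ_j^2)'=Q_j^2$, which proves positivity.

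For $j\ge1$, equations~\eqref{chain} and~\eqref{string} show that $w_{j+1}$ and $-w_j$ both solve $\im(H_j/w)=-2xQ_j$, that is, $\bar H_jw^2-4ixQ_jw-H_j=0$. They are distinct near $x=0$. So $w_jw_{j+1}=H_j/\bar H_j$ there, and everywhere by analyticity. For $j=0$ the same identity follows from $\tan(\theta_1/2)=2x$. Rationality and the limits now follow from~\eqref{rec} by induction.
\end{proof}

\begin{theorem}\label{Tfund}
Let $B_N=\prod_{j=1}^Nw_j^{(-1)^{N-j}}$, and let $\operatorname{ord}_zB_N$ be its order at $z$, counted negatively at poles. Then $\widehat q_N(k,0)=2\pi(-1)^N\delta(k)+S_N(k)$, where
\[
S_N(k)=2\pi\sum_{\im z>0}(\operatorname{ord}_zB_N)\,e^{i|k|z},\qquad S_N(0)=2\pi(-1)^{N-1}\lceil N/2\rceil .
\]
\end{theorem}

\begin{proof}
By~\eqref{chain}, $Q_N-(-1)^N=\sum_j(-1)^{N-j}\theta_j'=-iB_N'/B_N$. This function is even and $O(x^{-2})$. Closing the contour in the upper half-plane for $k\le0$ gives the sum. With $\theta_0=0$, we have $\theta_j+\theta_{j+1}=2\arg H_j$, which tends to $\pi$ as $x\to+\infty$ because $\im H_j>0$. So $\int_{\mathbb R}\theta_j'\,dx$ equals $2\pi$ for odd $j$ and $0$ for even $j$.
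\end{proof}

For $N=1$ we recover the Peregrine spectrum $2\pi e^{-|k|/2}$. For $N=2$ we find
\begin{equation}
B_2=\frac{4-(1-2ix)^3}{4-(1+2ix)^3},\qquad
S_2(k)=2\pi\Big(e^{-(c-1)|k|/2}-2e^{-(c+2)|k|/4}\cos\frac{\sqrt3\,ck}4\Big),\quad c=4^{1/3}. \label{S2}
\end{equation}

\subsection{Rogue waves of large order}

As $N$ grows, the sum in Theorem~\ref{Tfund} contains more and more oscillating terms and no longer shows the shape of the spectrum. We use~\eqref{ode} instead. Put $A=2N+1$, $Q=Q_N$, $Z=Z_N$, $p=xQ$ and $C=\im Z+2x$. Then $C>0$ for $x>0$, and
\begin{equation}
p''=\Big(4-\frac{2C}x\Big)p,\qquad C'=\frac{2pp'}x,\qquad p'^2+C^2=A^2+4p^2, \label{pC}
\end{equation}
with $p(0)=C(0)=0$ and $p'(0)=A$. Throughout this subsection $A$ is large, and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute.

The profile oscillates for $0<x<A/2$ and varies slowly for $x>A/2$. These regions were found in~\cite{far}, with asymptotics on compact subsets of each after rescaling. A Fourier integral also requires control of the peak, the transition at $A/2$ and the infinite tail. The next two lemmas supply the necessary estimates.

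\begin{lemma}\label{Lext}
Let $1\le m\le A^{2/3}/4$ and $x_1=A/2-mA^{1/3}$. Then
\[
|Q(x_1)|\lesssim m^2A^{-1/3},\qquad \int_{x_1}^\infty|Q''|\,dx\lesssim m^4A^{-2/3}.
\]
\end{lemma}

\begin{proof}
System~\eqref{ode} is invariant under $(Q,Z)\mapsto(-Q,-\bar Z)$, so we may assume $Q,Z\to1$. For $x>A/2$, put $\eta=A^2/x^2$ and $b=(1-\eta/4)^{1/2}$. Then $\eta\,dx/x=2\,d(b^2)$, and~\eqref{ode} gives
\begin{equation}
Q^2=b^2+\frac{\im Z}x+\frac{|Z|^2}{4x^2},\qquad xQ'=\re Z-Q,\qquad xQ''=-2Q\im Z-2Q'. \label{ext}
\end{equation}
The last two identities hold for all $x$. Let $x_2$ be the point where the increasing function $xb^3$ equals a large constant $K$, to be fixed below. For large $A$ we have $x_2\le A$, and so $Ab\ge1$ on $[x_2,\infty)$. We claim that on this interval
\begin{equation}
b/2\le Q\le2b,\qquad |Z-1/Q|\le\eta/b. \label{boot}
\end{equation}
Since $Q$ is even and rational, \eqref{ext} gives $Z-1/Q=O(x^{-3})$ for fixed $N$. So~\eqref{boot} holds strictly near infinity.

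Suppose that~\eqref{boot} holds on a half-line contained in $[x_2,\infty)$. There $|Z|\le6/b$, so
\[
|Q^2-b^2|\le\frac{\eta}{xb}+\frac9{x^2b^2}\le\frac{13\,b^2}K .
\]
It follows that $|1-Q^2|\lesssim\eta$ and $|Q'|\lesssim\eta/(xb)$, with constants independent of $K$. Put
\[
h=\frac{1-Q^2}{2xQ^4},\qquad Y=Z-\frac1Q-ih .
\]
Then $|h|\lesssim\eta/(xb^4)$ and $|h'|\lesssim\eta/(x^2b^6)$. By~\eqref{ode} and~\eqref{ext},
\[
Y'=2iQY+\frac{\re Y}{xQ^2}-ih',\qquad\text{and so}\qquad \tfrac12(|Y|^2)'\ge-|h'||Y| .
\]
As $Y(\infty)=0$, we obtain $|Y|\le\int_x^\infty|h'|\lesssim(b^{-4}-1)/x\lesssim\eta/(xb^4)$. Hence $|Z-1/Q|\lesssim\eta/(Kb)$. For a sufficiently large absolute $K$, all inequalities in~\eqref{boot} are therefore strict, and the claim follows by continuity.

Now $x_2-A/2\asymp A^{1/3}$ and $b(x_2)\asymp A^{-1/3}$. By~\eqref{ext}, $|Q''|\lesssim\eta/(x^2b^3)$ for $x\geq x_2$, so
\[
\int_{x_2}^\infty|Q''|\,dx\lesssim\frac1{x_2b(x_2)}\lesssim A^{-2/3}.
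\]
At $x_2$ we have $|Z|\lesssim A^{1/3}$ and $|p|\lesssim A^{2/3}$. By~\eqref{ode}, $|Z|$ has Lipschitz constant $2$, and $|p'|\le|Z|$. The interval $[x_1,x_2]$ has length $O(mA^{1/3})$, and $x\asymp A$ on it. There we obtain, successively, $|Z|\lesssim mA^{1/3}$, $|Q|\lesssim m^2A^{-1/3}$, $|Q'|\lesssim m^2A^{-2/3}$ and $|Q''|\lesssim m^3/A$. Integration completes the proof.
\end{proof}

In the oscillatory region we use one known result on the third Painlev\'e equation. Put
\[
\nu=\frac{\ln2}{2\pi},\qquad \phi_0=\arg\Gamma(i\nu)-\nu\ln4-\frac\pi4 .
\]
The solution of $y''+y'/\xi+\sin y=0$ with $y(0)=\pi/2$ and $y'(0)=0$ satisfies
\begin{equation}
y'(\xi)=-4\sqrt{\nu/\xi}\,\big[\cos(\xi-\nu\ln\xi+\phi_0)+o(1)\big],\qquad \xi\to+\infty. \label{conn}
\end{equation}
This is a case of Novokshenov's connection formula~\cite{in}. It is also the large-$X$ formula for the rogue wave of infinite order $\Psi(X,0)=-8y'(\xi)/\xi$, $\xi=\sqrt{32X}$; see~\cite{sul} and~\cite[Corollary~5]{blm}.

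Parametrize $(0,A/2)$ by $x=\frac A2\sin^2\alpha$ with $0<\alpha<\pi/2$, and define
\begin{gather*}
s=\sin^2\alpha,\qquad \omega=2\cot\alpha=\sqrt{2A/x-4},\qquad \tau=-\ln\omega,\qquad \xi=A(\alpha+\sin\alpha\cos\alpha),\\
\Lambda=2A\sin\alpha\cos^3\alpha=\frac{4A\omega^3}{(\omega^2+4)^2},\qquad u=\frac{\omega p-ip'}{\sqrt{A\omega}} .
\end{gather*}
Here $\omega$ is the local wavenumber, $\xi$ is the phase and $u$ is a complex amplitude. Direct calculation gives
\begin{equation}
d\xi=\omega\,dx=\Lambda\,d\tau,\qquad (\ln\Lambda)_\tau=1-4s,\qquad s_\tau=2s(1-s),\qquad Q\,dx=\Lambda^{1/2}\re u\;d\tau. \label{diff}
\end{equation}
In particular, each set $\{\Lambda\ge L\}$ is an interval. Also $\Lambda\le\min\{A,\xi\}$ and $\Lambda\asymp A\min\{e^\tau,e^{-3\tau}\}$. Hence, for fixed $\gamma>0$,
\begin{equation}
\int_{\{\Lambda\ge L\}}\Lambda^{-\gamma}\,d\tau\lesssim L^{-\gamma}. \label{int}
\end{equation}

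\begin{lemma}\label{Lch}
There is an absolute constant $L_0$ such that, on $\{\Lambda\ge L_0\}$,
\[
u=Ve^{i\xi}+O(\Lambda^{-1}),\qquad\text{where}\quad V=2\sqrt\nu\,e^{i(\phi_0-\nu\ln\Lambda)}+O(\Lambda^{-1/3})\quad\text{and}\quad |V_\tau|\lesssim1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: averaging.} Put $g=(\im u)^2-s|u|^2$. By~\eqref{pC}, $C^2/A^2=1-4(1-s)g/\Lambda$ and $p''=-\omega^2p+2(A-C)p/x$. Since $C>0$, these give
\begin{equation}
u_\tau=i\Lambda u+F(u,s,1/\Lambda),\qquad F(u,s,\epsilon)=-\frac{\bar u}2-\frac{4ig\re u}{1+\sqrt{1-4(1-s)g\epsilon}} . \label{ueq}
\end{equation}
Consider an interval on which $u$ is bounded and $\Lambda$ is large. There $F=F(u,s,0)+O(1/\Lambda)$, where
\[
F(u,s,0)=-\bar u/2-2ig\re u=\sum c_{jl}(s)\,u^j\bar u^l .
\]
The only term with $j-l=1$ is $i(s-\frac14)|u|^2u$. We remove the others by the usual normal form substitution
\[
V=e^{-i\xi}\Big(u-\frac1\Lambda\sum_{j-l\ne1}\frac{c_{jl}(s)\,u^j\bar u^l}{i(j-l-1)}\Big).
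\]
By~\eqref{diff} and~\eqref{ueq},
\begin{equation}
V_\tau=-\tfrac i4|V|^2(\ln\Lambda)_\tau V+O(1/\Lambda). \label{Veq}
\end{equation}
Hence $(|V|^2)_\tau=O(1/\Lambda)$, and the function $W=V\exp(\frac i4|V|^2\ln\Lambda)$ satisfies $W_\tau=O(\Lambda^{-1}\ln\Lambda)$. By~\eqref{int},
\begin{equation}
W\text{ varies by }O(L^{-4/5})\text{ on any such interval on which }\Lambda\ge L. \label{var}
\end{equation}

\emph{Step 2: the limit near the peak.} In the variables $X=Ax$, $\tilde a=p'/A$ and $\tilde c=C/A$, system~\eqref{pC} becomes
\[
p_X=\tilde a,\qquad \tilde a_X=-2\tilde c\,p/X+4p/A^2,\qquad \tilde c_X=2\tilde a\,p/X .
\]
Here $p/X=Q/A$ is the mean of $\tilde a$ over $[0,X]$, and it is bounded by $1$. If the term $4p/A^2$ is dropped, the solution is $(p,\tilde a,\tilde c)=(-\xi y'/4,\sin y,\cos y)$, evaluated at $\xi=\sqrt{8X}$. By Gronwall's inequality the two solutions differ by $O(A^{-2})$ on each fixed bounded interval of $X$. In particular $\cos y\ge0$, and for each fixed $\xi>0$,
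\begin{equation}
u=u_\infty(\xi)+O(A^{-2}),\qquad u_\infty=-\tfrac12\sqrt\xi\,(y'+i\sin y). \label{near}
\end{equation}
The function $u_\infty$ solves~\eqref{ueq} with $s=0$, $\Lambda=\xi$ and $\tau=\ln\xi$. It is bounded: $y'=O(\xi^{-1/2})$ by~\eqref{conn}, and integrating the equation for $y$ over $[\xi,\xi+1]$ gives $\sin y=O(\xi^{-1/2})$. Step~1 therefore applies to $u_\infty$. It gives $W_\infty=W_*+O(\xi^{-4/5})$ for some constant $W_*$, and
\[
u_\infty=W_*\exp\big(i\xi-\tfrac i4|W_*|^2\ln\xi\big)+o(1).
\]
Comparison of the real part with~\eqref{conn} shows that $W_*=2\sqrt\nu\,e^{i\phi_0}$.

\emph{Step 3: matching.} We have $2\sqrt\nu<0.67$. On the disc $|u|\le0.7$, the Lipschitz constant of $F(\cdot,0,0)$ is at most $\frac12+4(0.7)^2<3$. Fix $\xi_0$ so large that, for $\xi\ge\xi_0$, we have $|u_\infty|\le0.67$ and $F(\cdot,0,1/\xi)$ has Lipschitz constant at most $3$ on this disc.

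For $\xi_0\le\xi\le A^{1/2}$ we have $s=O(\xi^2/A^2)$ and $\Lambda=\xi(1+O(\xi^2/A^2))$. Write~\eqref{ueq} as $u_\xi=iu+F/\Lambda$. As long as $|u|\le0.7$, the difference $d=|u-u_\infty|$ obeys
\[
d_\xi\le3d/\xi+O(\xi/A^2).
\]
Together with~\eqref{near} at $\xi_0$, this gives $d\lesssim\xi^3/A^2\le A^{-1/2}$. So $|u|\le0.68$ up to $\xi=A^{1/2}$, and at that point $W=W_*+O(A^{-2/5})$.

Beyond that point, $|V|^2$ changes by $O(1/L_0)$ while $\Lambda\ge L_0$ and $|u|\le0.7$. For large $L_0\ge\xi_0$, the bound $|u|\le0.7$ therefore persists on all of $\{\Lambda\ge L_0\}$. Take any point of this set. Between it and $\xi=A^{1/2}$ we may use~\eqref{var} with $L=\min\{\Lambda,A^{1/2}/2\}\gtrsim\Lambda^{1/2}$. Hence $W=W_*+O(\Lambda^{-2/5})$. The lemma follows from $V=W\exp(-\frac i4|W|^2\ln\Lambda)$ and~\eqref{Veq}.
\end{proof}

\begin{theorem}\label{Tmain}
For $k\ne0$, put
\[
\Lambda_k=\frac{4(2N+1)|k|^3}{(k^2+4)^2},\qquad
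\Theta_N(k)=(2N+1)\arctan\frac2{|k|}-\frac{\ln2}{2\pi}\ln(4\Lambda_k)+\arg\Gamma\Big(\frac{i\ln2}{2\pi}\Big).
\]
There are absolute constants $K$ and $\Lambda_*$ such that, for all $N$ and $k$ with $\Lambda_k\ge\Lambda_*$,
\begin{equation}
\Big|\,\widehat q_N(k,0)-\frac\pi2-2\sqrt{\ln2}\,\sin\Theta_N(k)\Big|\le K\Lambda_k^{-1/12}. \label{law}
\end{equation}
In particular, the error tends to zero whenever $N^{-1/3}\ll|k|\ll N$.
\end{theorem}

\begin{proof}
By evenness we may take $k>0$. Note that $\Lambda_k$ is the value of $\Lambda$ at $\omega=k$, and that
\[
\Lambda_k\le\min\{A,\ 4A/k,\ Ak^3/4\}.
\]
So $A$ is large when $\Lambda_k$ is. Put $L=\Lambda_k^{1/6}$ and $\{\Lambda\ge L\}=[x_0,x_1]$. Then $x_0\asymp L^2/A$ and $A/2-x_1\asymp L^{2/3}A^{1/3}$. With $\sigma=(-1)^N$, we have $S_N(k)=I_0+I_1+I_2$, where
\[
I_0=2\int_0^{x_0}Q\cos kx\,dx,\qquad I_1=2\int_{x_0}^{x_1}Q\cos kx\,dx,\qquad
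I_2=2\int_{x_1}^\infty(Q-\sigma)\cos kx\,dx-\frac{2\sigma\sin kx_1}k .
\]

\emph{The tail.} Integrate by parts twice, and apply Lemma~\ref{Lext} with $m\asymp L^{2/3}$. This gives
\[
|I_2|\lesssim\frac{|Q(x_1)|}k+\frac1{k^2}\int_{x_1}^\infty|Q''|\,dx\lesssim L^{4/3}\Lambda_k^{-1/3}+L^{8/3}\Lambda_k^{-2/3}\lesssim\Lambda_k^{-1/9}.
\]

\emph{The peak.} Since $|Q|\le A$, replacing $\cos kx$ by $1$ changes $I_0$ by $O(Ak^2x_0^3)=O(\Lambda_k^{-1})$. The angle $\vartheta=\arg(p'+iC)$ starts at $0$ and lies in $(0,\pi)$ for $x>0$. By~\eqref{pC},
\[
|\vartheta'-2Q|=\frac{4|p|C}{p'^2+C^2}\le2 .
\]
At $x_0$, Lemma~\ref{Lch} gives $|\cos\vartheta|\le|p'|/A\le\sqrt{\omega/A}\,|u|\lesssim L^{-1/2}$. Hence
\[
I_0=\vartheta(x_0)+O(x_0+\Lambda_k^{-1})=\frac\pi2+O(L^{-1/2}).
\]

\emph{The oscillatory region.} By Lemma~\ref{Lch}, \eqref{diff} and~\eqref{int},
\[
I_1=\re\sum_\pm\int_{\{\Lambda\ge L\}}\Lambda^{1/2}Ve^{i\Phi_\pm}\,d\tau+O(L^{-1/2}),\qquad\Phi_\pm=\xi\pm kx .
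\]
Put $\rho=\tau+\ln k$, so that $(\Phi_\pm)_\tau=\Lambda(1\pm e^\rho)$. Integration by parts bounds the integral over a subinterval in terms of the supremum and the total variation of $V\Lambda^{-1/2}/(1\pm e^\rho)$. Since $V$, $V_\tau$ and $(\ln\Lambda)_\tau$ are bounded, \eqref{int} shows that the integral with $\Phi_+$ is $O(L^{-1/2})$. So is the part $|\rho|\ge1$ of the integral with $\Phi_-$.

For $|\rho|\le1$ we have $\Lambda\asymp\Lambda_k$. Let $\epsilon=\Lambda_k^{-2/5}$. By the same argument, the part $\epsilon\le|\rho|\le1$ is $O(\Lambda_k^{-1/2}/\epsilon)=O(\Lambda_k^{-1/10})$. At $\rho=0$ we have $kx=A\sin\alpha\cos\alpha$, and so $\Phi_-=A\arctan(2/k)$. Let $V_k$ be the value of $V$ there. For $|\rho|\le\epsilon$,
\[
\Lambda^{1/2}V=\Lambda_k^{1/2}\big(V_k+O(\epsilon)\big),\qquad \Phi_-=A\arctan\frac2k-\frac{\Lambda_k\rho^2}2+O(\Lambda_k\epsilon^3).
\]
By the Fresnel integral, this part equals
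\[
\sqrt{2\pi}\,V_k\,e^{iA\arctan(2/k)-i\pi/4}+O\big(\Lambda_k^{1/2}\epsilon^2+\Lambda_k^{3/2}\epsilon^4+\Lambda_k^{-1/2}/\epsilon\big),
\]
and the error is $O(\Lambda_k^{-1/10})$. Inserting $V_k$ from Lemma~\ref{Lch} and using $2\pi\nu=\ln2$, we obtain
\[
I_1=2\sqrt{\ln2}\,\cos\big(\Theta_N(k)-\pi/2\big)+O(\Lambda_k^{-1/12}).
\]
Adding the three contributions proves~\eqref{law}.
\end{proof}

\begin{corollary}
On every fixed interval $[k_1,k_2]$ with $0<k_1<k_2$, the maximum and minimum of $S_N$ tend to $\pi/2\pm2\sqrt{\ln2}$ as $N\to\infty$. Moreover, $S_N$ has at least $N-O(N^{2/3})$ positive zeros.
\end{corollary}

\begin{proof}
On a fixed interval the error in~\eqref{law} tends to zero uniformly, while the range of $\Theta_N$ grows without bound. This proves the first statement. Since $16\ln2>\pi^2$, we can fix $L\geq\Lambda_*$ so that the error is smaller than $2\sqrt{\ln2}-\pi/2$ whenever $\Lambda_k\ge L$. For $k>0$ this condition defines an interval $[k_-,k_+]$ with $k_-\asymp N^{-1/3}$ and $k_+\asymp N$. Hence $\Theta_N(k_-)-\Theta_N(k_+)=\pi N-O(N^{2/3})$. As $\Theta_N$ passes through successive odd multiples of $\pi/2$, the real function $S_N$ alternates in sign.
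\end{proof}

Thus the spectrum of a high-order rogue wave has a wide oscillating plateau, whose height depends on neither $N$ nor $k$. The exponential tail that makes low-order spectra look triangular cannot begin before $|k|$ is of order $N$. The constant $\pi/2$ comes from the central peak, which acts as a delta function at these wavenumbers. The oscillating term comes from the two points $x=\pm2A/(k^2+4)$, where the local wavenumber equals $|k|$. Its amplitude $2\sqrt{\ln2}\approx1.665$ slightly exceeds $\pi/2$, and this produces the zeros. As an arithmetic check at low order, the exact formula~\eqref{S2} gives $S_2(2)\approx3.08$, while the approximation in~\eqref{law} gives $3.06$.

\section{Conclusion}\label{concl}

We have expressed the spatial Fourier spectrum of every NLS multi-breather as a convergent residue series. The key point is that a multi-breather is uniformly bounded in the complex plane away from the zeros of a Wronskian. For the moving breather, and for fundamental rogue waves at the instant of focusing, the spectrum takes more explicit forms. At large order, the latter spectrum follows the elementary law~\eqref{law}.

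Some restriction on $k$ in this law is necessary, because $|S_N(0)|$ grows like $\pi N$ and $S_N(k)\to0$ as $|k|\to\infty$. We have not optimized the exponent $1/12$. The transitions at $|k|\asymp N^{-1/3}$ and $|k|\asymp N$, and the large-order spectrum for $t\ne0$, are not treated here.

\end{document}
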